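\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The Manin--Peyre conjecture for Fano threefolds with a two-torus action]
{The Manin--Peyre conjecture\\ for smooth Fano threefolds with a two-torus action}
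\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the thin set version of the Manin--Peyre conjecture for six smooth Fano threefolds with a torus action of complexity one. In combination with earlier work, this settles the conjecture for a split model of every smooth Fano threefold on which a two-dimensional torus acts faithfully. Each torsor equation can be read in several ways as a divisibility condition on a binary form of degree at most two. Switching between these readings gives a sharp upper bound in every box, and this bound in turn controls the lattices that occur in the asymptotic formula.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

The complexity of a faithful torus action on a variety is the codimension of a general orbit. Normal varieties of complexity zero are toric, and their rational points were counted by Batyrev and Tschinkel \cite{BT}. Their theorem is a case of the conjecture of Manin and Peyre \cite{FMT,Pe1}. For a smooth Fano variety $X$ over $\Q$ with a rational point and an anticanonical height $H$, it asks for a thin set $T\subset X(\Q)$ such that
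\begin{equation}\label{manin}
\#\{x\in X(\Q)\setminus T: H(x)\le B\}=(1+o(1))\,c_{X,H}\,B(\log B)^{\rk\Pic X-1},
\end{equation}
where $c_{X,H}$ is Peyre's constant. The role of $T$ is discussed in \cite{LST}.

This paper deals with Fano threefolds of complexity one. Over $\overline{\Q}$, eighteen smooth Fano threefolds admit a faithful action of $\Gm^2$ without being toric; see S\"u\ss{} \cite{Su} and the list of automorphism groups in \cite{CPS}. For split models of twelve of them, \eqref{manin} is in the literature. In the Mori--Mukai numbering, these are
\begin{itemize}
\item the quadric and II.32, which are flag varieties \cite{FMT};
\item II.30, II.31 and III.23, which are equivariant compactifications of $\mathbb{G}_{\mathrm a}^3$ \cite{HM,CLT};
\item II.29, III.19, III.20, III.22, III.24, IV.7 and IV.8, which are spherical and were treated by Blomer, Br\"udern, Derenthal and Gagliardi \cite{BBDG1,BBDG2}.
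\end{itemize}
The other six are listed in Table~\ref{tab}. For II.24, Le Boudec \cite{LB} found the order of magnitude of the counting function. We prove \eqref{manin} for all six. Their universal torsors are given by the equations
\begin{align}
z^2-s_1s_2u^2&=t_1t_2v^2, \tag{E1}\label{E1}\\
z^2-s_1s_2u^2&=t_1t_2, \tag{E2}\label{E2}\\
s_1u_1^2+s_2u_2^2&=t_1t_2, \tag{E3}\label{E3}\\
s_1u_1^2+s_2u_2^2+s_3u_3^2&=0. \tag{E4}\label{E4}
\end{align}
We call a solution \emph{exceptional} if one of its coordinates vanishes, or if one of the following numbers is a square: $s_1s_2$ or $t_1t_2$ for \eqref{E1}, $s_1s_2$ for \eqref{E2}, $-s_1s_2$ for \eqref{E3}, and $-s_is_j$ with $i\ne j$ for \eqref{E4}.

\begin{table}[ht]
\centering
\begin{tabular}{cclc}
\hline
rk Pic & Mori--Mukai & description & equation\\
\hline\hline
2 & II.24 & divisor of bidegree $(1,2)$ in $\PP^2\times\PP^2$ & \eqref{E4}\\
3 & III.10 & quadric blown up in two disjoint conics & \eqref{E1}\\
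3 & III.18 & $\PP^3$ blown up in a line and a disjoint conic & \eqref{E2}\\
3 & III.21 & $\PP^1\times\PP^2$ blown up in a curve of bidegree $(2,1)$ & \eqref{E3}\\
4 & IV.4 & III.19 blown up in a curve & \eqref{E2}\\
4 & IV.5 & III.21 blown up in a curve & \eqref{E3}\\
\hline
\end{tabular}
\smallskip
\caption{The six threefolds. Split models are given in Section~\ref{sec:geom}.}\label{tab}
\end{table}

\begin{theorem}\label{thm1}
Let $X$ be one of the threefolds in Table~\ref{tab}, let $H$ be the height attached to an adelic metric on $\omega_X^{-1}$, and let $T$ be the thin set of rational points with exceptional Cox coordinates. Then \eqref{manin} holds with Peyre's constant.

Consequently, every smooth Fano threefold over $\overline{\Q}$ with a faithful action of $\Gm^2$ has a split model over $\Q$ that satisfies the thin set version of the Manin--Peyre conjecture.
\end{theorem}

In general, $T$ cannot be replaced by a proper closed subset. On III.10, the fibres of the map $(s_1:s_2)$ on which $s_1s_2$ is a nonzero square are split sextic del Pezzo surfaces. Their union is Zariski dense, and each of them has $\gg B(\log B)^3$ points of height at most $B$.

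We deduce Theorem~\ref{thm1} from a result in arbitrary dimension. Let $\Phi=0$ be one of \eqref{E1}--\eqref{E4}, viewed as an equation in variables $x_1,\dots,x_n$, some of which may not occur in $\Phi$. Let $G=\Gm^r$ act diagonally on $\mathbb{A}^n_\Q$ so that $\Phi$ is homogeneous. Let $\T$ be the hypersurface $\Phi=0$ with some coordinate subspaces removed, each defined by the vanishing of at least two variables. We call a smooth projective variety $X$ with big anticanonical class \emph{admissible} if it is the base of such a $G$-torsor $\pi\colon\T\to X$ and if
\begin{itemize}
\item $\deg s_1=\deg s_2\ne\deg t_1=\deg t_2$ in case \eqref{E1};
\item $\deg s_1=\deg s_2$ in cases \eqref{E2} and \eqref{E3};
\item $X$ is the hypersurface $\Phi=0$ in $\PP^2\times\PP^2$ in case \eqref{E4}.
\end{itemize}

\begin{theorem}\label{thm2}
The asymptotic formula of Theorem~\ref{thm1} holds for every admissible variety.
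\end{theorem}

Equation \eqref{E2} is also the torsor equation of II.29. It was analyzed in \cite{BBDG2} by Poisson summation in different pairs of variables, after the removal of the same thin set. That analysis concerns boxes in which $z,t_1,t_2$ have about the same size. For III.18 and IV.4 this restriction has to be dropped, and in \eqref{E1} there is a third square.

Our argument has three ingredients. First, we write the equation as $F(y_1,y_2)=qt$ with a binary form $F$ of degree one or two. For fixed $F$ and $q$, the solutions lie on a few plane lattices, as in Daniel's work on divisor sums \cite{Da}. For every box there is a way of doing this such that each lattice is expected to contain at least one solution. This gives an upper bound of the correct order in \emph{all} boxes, including those that do not correspond to points of $X$.

Secondly, a lattice with an unusually short vector yields a solution of the same equation in another box. The upper bound therefore shows that such lattices are rare, and the lattice point count becomes an asymptotic formula. Its main term is evaluated with Heath-Brown's estimate for real characters \cite{HB1}.

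Thirdly, we organize the count by all heights at once, following Peyre \cite{Pe3}. The asymptotic formula applies away from finitely many hyperplanes in the space of logarithmic heights, and the upper bound disposes of the rest. This use of complementary fibrations, with an upper bound in the transition range, follows Browning and Heath-Brown \cite{BHB2}; see also \cite{BBH}. For II.24 one of the fibrations is a conic bundle. There we parametrize the conics by lattices, in the spirit of \cite{HB2}, and quadratic reciprocity produces a second main term, as in \cite{Guo,FI}.

\subsection*{Notation}
We write $\tau$ for the divisor function. The letter $\varepsilon$ denotes an arbitrarily small positive number and $C$ a large constant, not necessarily the same at each occurrence. Implied constants may depend on $\varepsilon$ and on all data that are fixed as $B\to\infty$. As usual, $p$-adic metrics are locally constant.

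\part{Heights and universal torsors}

\section{Parametrization and Peyre's constant}\label{sec:param}

Let $X$ be admissible. Setting a variable of $\Phi$ equal to zero leaves an absolutely irreducible binomial. Hence the $x_\rho$ are pairwise nonassociated primes of $\overline{\Q}[\xx]/(\Phi)$. This ring becomes a Laurent polynomial ring in $n-1$ variables when all variables except one of exponent $1$ are inverted. So it is factorial by Nagata's criterion, and its units are constant because it has a positive grading.

The complement of $\T$ in the hypersurface has codimension at least two. It follows that $\T$ is a universal torsor and that $\Pic X$ is the character group of $G$. The classes $D_\rho=\deg x_\rho$ generate the effective cone, and
\[
-K_X=\sum_\rho D_\rho-\deg\Phi .
\]
The conditions on the degrees show that being exceptional depends only on $\pi(\xx)$. The resulting set $T$ is thin, since the functions $s_i/s_j$, and $t_1/t_2$ in case \eqref{E1}, have simple zeros on $X$.

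We recall the description of heights and measures on $\T$ from \cite{Sa,Pe2}; see also \cite[\S\S 2--3]{BBDG2}. For $p\le\infty$, let $\lambda_p$ be the Leray measure $\mathrm{d}\xx/\mathrm{d}\Phi$. An adelic metric on $\omega_X^{-1}$ gives continuous functions $h_p\colon\T(\Q_p)\to\R_{>0}$, homogeneous of degree $-K_X$, such that
\[
H(\pi(\xx))=\prod_{p\le\infty}h_p(\xx)
\]
and $h_p=1$ on $\T(\Z_p)$ for almost all $p$. Here $\T(\Z_p)$ is the set of $p$-adic integral solutions whose reduction avoids the removed subspaces. The measure $h_p^{-1}\lambda_p$ is $G(\Q_p)$-invariant. Its quotient by $\prod_i\mathrm{d}g_i/|g_i|_p$ is the Tamagawa measure $\mu_p$ on $X(\Q_p)$.

Let $\mathscr{C}\subset\Hom(\Pic X,\R)$ be the dual of the effective cone. Since $X$ is split, Peyre's constant is
\begin{equation}\label{peyre}
c_{X,H}=\alpha(X)\,\mu_\infty(X(\R))\prod_p\Big(1-\frac1p\Big)^r\mu_p(X(\Q_p)),\qquad
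\alpha(X)=\frac1{(r-1)!}\int_{\mathscr{C}}e^{\langle K_X,\xi\rangle}\dd\xi .
\end{equation}

\begin{lemma}\label{lem:param}
There are an even integer $m$ and compact open $G(\Z_p)$-stable sets $\Omega_p^0\subset\T(\Q_p)\cap\Z_p^n$ with the following properties.
\begin{itemize}
\item[(a)] For $p\nmid m$ we have $\Omega_p^0=\T(\Z_p)$, and $h_p=1$ on this set.
\item[(b)] Every point of $X(\Q)$ has exactly $2^r$ lifts to $\Z^n$ that lie in all $\Omega_p^0$.
\item[(c)] We have $\int_{\Omega^0_p}h_p^{-1}\dd\lambda_p=(1-1/p)^r\mu_p(X(\Q_p))$.
\item[(d)] In cases \eqref{E1} and \eqref{E4}, the greatest common divisor of the three squared variables is bounded on these lifts and divides a power of $m$.
\end{itemize}
\end{lemma}

\begin{proof}
We need $\Omega_p^0$ to meet each fibre of $\pi$ in a single $G(\Z_p)$-orbit. For almost all $p$ the set $\T(\Z_p)$ does so, because the torsor spreads out over a proper model of $X$. For the other $p$, take the $G(\Z_p)$-saturation of a continuous section of $\T(\Q_p)\to X(\Q_p)$, and move it into $\Z_p^n$ by a cocharacter that is positive on all $D_\rho$. This gives (a) and (c). Part (b) follows from Hilbert's Theorem 90 and unique factorization in $\Z$.

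The subspace on which the three squared variables vanish consists of singular points of the hypersurface. Since $\T$ is smooth, it lies in a removed subspace. Now (d) follows from (a) and the compactness of $\Omega_p^0$.
\end{proof}

A \emph{local condition} is a family $\Omega=(\Omega_p)$ of compact open $G(\Z_p)$-stable sets $\Omega_p\subset\Omega_p^0$, with equality for $p\nmid m$. For $\xx\in\Z^n$ we write $\xx\in\Omega$ if $\xx\in\Omega_p$ for all $p$.

\part{Analysis of the torsor equations}

\section{Elementary estimates}

A \emph{box} is a vector $\bP\in\R_{>0}^n$ at which the three monomials of $\Phi$, taken without signs, have a common value $M$. A solution $\xx\in\Z^n$ \emph{lies in} $\bP$ if $0<|x_\rho|\le P_\rho$ for all $\rho$. The expected number of such solutions is of order
\[
\V=\V(\bP)=M^{-1}\prod_\rho P_\rho .
\]
Multiplying the sides of a box by bounded factors gives a region contained in a box with comparable sides. We use this without comment.

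A \emph{splitting} is a way of writing the equation as
\begin{equation}\label{split}
F(\yy)=a_1y_1^l+a_2y_2^l=qt,\qquad q=\pm wv^2,
\end{equation}
where one of the variables $w,v$ may be absent. We use the following splittings and their images under the symmetries of the equations.
\[
\begin{array}{c|c|c|c|c|c}
 & l & \yy & (a_1,a_2) & q & t\\
\hline
\eqref{E1} & 2 & (z,u) & (1,-s_1s_2) & t_1v^2 & t_2\\
\eqref{E2} & 2 & (z,u) & (1,-s_1s_2) & t_1 & t_2\\
\eqref{E3} & 2 & (u_1,u_2) & (s_1,s_2) & t_1 & t_2\\
\eqref{E3} & 1 & (s_1,s_2) & (u_1^2,u_2^2) & t_1 & t_2\\
\eqref{E4} & 2 & (u_1,u_2) & (s_1,s_2) & -u_3^2 & s_3\\
\eqref{E4} & 1 & (s_1,s_2) & (u_1^2,u_2^2) & -u_3^2 & s_3
\end{array}
\]
All but those of the last row are called \emph{regular}. The variables $y_1,y_2,t$ are \emph{inner}, and all others are \emph{outer}. We put
\[
Y=\prod_{\rho\text{ outer}}P_\rho,\qquad \kappa=\frac{\V}{Y}=\frac{P_{y_1}P_{y_2}P_t}{M}.
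\]
Let $a$ be the product of the two outer variables that occur in $F$. For $l=2$, put $A=-a_1a_2=\pm a$ and $\chi(d)=(\frac{4A}{d})$. For $l=1$, put $\chi(1)=1$ and $\chi(d)=0$ for $d>1$. A solution with nonzero coordinates is exceptional if and only if $A$ is a square in some splitting with $l=2$.

\begin{lemma}\label{lem:kappa}
If all $P_\rho\ge1$, then some regular splitting has $\kappa\ge1$. In cases \eqref{E2} and \eqref{E3}, some regular splitting has $\kappa\ge\min_\rho P_\rho^{1/3}$.
\end{lemma}

\begin{proof}
For \eqref{E1}, the four values of $\kappa$ are $P_{t_i}(P_{s_1}P_{s_2})^{-1/2}$ and $P_{s_i}(P_{t_1}P_{t_2})^{-1/2}$, and their product is $1$. For \eqref{E4}, the three values $P_{s_i}(P_{s_j}P_{s_k})^{-1/2}$ also have product $1$.

In the other cases choose $w\in\{t_1,t_2\}$ with $P_w\le M^{1/2}$. For \eqref{E2} we get $\kappa=P_zP_u/P_w\ge P_u$. For \eqref{E3}, the values $\kappa_l$ for $l=1,2$ satisfy $\kappa_1\kappa_2^2=M^2/P_w^3\ge M^{1/2}$.
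\end{proof}

\begin{lemma}\label{lem:squares}
A box contains $O(\V M^\varepsilon/\min_\rho P_\rho)$ exceptional solutions.
\end{lemma}

\begin{proof}
If $A$ is a square, then $a_1=cb_1^2$ and $a_2=-cb_2^2$ with integers $c,b_1,b_2$. Thus $c(b_1y_1-b_2y_2)(b_1y_1+b_2y_2)=qt$, and $qt$ determines the four variables in $F$ up to $O(M^\varepsilon)$ choices. The product of their sides is $MP_a^{1/2}$, where $P_a$ is the value of $a$ at $\bP$. Hence the count is $O(\V M^\varepsilon P_a^{-1/2})$.
\end{proof}

Let $\varrho(q)$ be the number of zeros of $F$ in $\PP^1(\Z/q\Z)$. The primitive $\yy\in\Z^2$ with $q\mid F(\yy)$ lie on $\varrho(q)$ lattices of determinant $|q|$.

\begin{lemma}\label{lem:local}
Let $p^j\,\|\,a$ and $k\ge1$.
\begin{itemize}
\item[(a)] We have $\varrho(p^k)\ll p^{\lfloor j/2\rfloor}$ if $l=2$, and $\varrho(p^k)\ll p^{\min(j,k)}$ if $l=1$.
\item[(b)] If $p$ is odd and $j\le1$, then $\varrho(p^k)\le1+\chi(p)$.
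\item[(c)] The set $\{\yy\in\Z_p^2:p^k\mid F(\yy)\}$ is a union of at most $k+1$ lattices. If $l=2$, its measure is $O((k+1)p^{\lfloor j/2\rfloor-k})$.
\end{itemize}
\end{lemma}

\begin{proof}
Dividing $F$ by its content $p^c$ costs a factor $O(p^{\min(c,k)})$. For $l=1$ we have $c\le j$, and a primitive linear form has one zero. For $l=2$ we are left with a congruence $\nu^2\equiv b$ with $p^{j-2c}\,\|\,b$, which has at most $4p^{\lfloor j/2\rfloor-c}$ solutions. This proves (a), and (b) follows from Hensel's lemma.

The set in (c) is a lattice if $F$ is linear or anisotropic over $\Q_p$. Otherwise $F=p^cL_1L_2$ with primitive linear forms $L_i$, and we distribute $p^{\max(k-c,0)}$ between the two factors. The bound for the measure follows from (a) on writing $\yy$ as a power of $p$ times a primitive vector.
\end{proof}

A convex set that is symmetric about the origin contains
\begin{equation}\label{prim}
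O(1+\text{area}/\det\Lambda)
\end{equation}
primitive vectors of a plane lattice $\Lambda$. We also need an asymptotic count.

\begin{lemma}\label{lem:lattice}
Equip $\R^2$ with a Euclidean norm. Let $R$ lie in the unit ball and be defined by $O(1)$ polynomial inequalities of degree at most two. Let $\Lambda\subset\Z^2$ be a lattice with first minimum $\ell$, and let $E$ be coprime to its index. Impose on $\yy\in\Lambda$ a congruence condition modulo $E$, and the conditions $p\nmid\yy$ for a set of primes not dividing $E[\Z^2:\Lambda]$. If $\theta$ is the product of the resulting $p$-adic densities in $\Z_p^2$, then the number of such $\yy\in R$ is
\[
\theta\vol R+O\big(E^2(1+\ell^{-1})\log(2+\ell^{-1})\big).
\]
\end{lemma}

\begin{proof}
Remove the conditions $p\nmid\yy$ by M\"obius inversion. Apart from $\yy=0$, only divisors $d\le\ell^{-1}$ occur. For each $d$ and each class modulo $E$, Davenport's lemma \cite{Dav}, applied in a reduced basis of $\Lambda$, gives an error $O(1+1/(d\ell))$. Since $\vol R/\det\Lambda\ll\ell^{-2}$, completing the sum over $d$ in the main term costs $O(1+\ell^{-1})$.
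\end{proof}

\section{Character sums}

We quote Heath-Brown's estimate \cite[Corollary 4]{HB1}. For coefficients with $|\alpha_c|,|\beta_d|\le1$ one has
\begin{equation}\label{HB}
\sum_{\substack{c\le N_1,\ d\le N_2\\ cd\text{ odd}}}\alpha_c\beta_d\Big(\frac cd\Big)\ll(N_1N_2)^{1+\varepsilon}\min(N_1,N_2)^{-1/2}.
\end{equation}
In the next lemma no logarithm may be lost. This is where the thin set is needed.

\begin{lemma}\label{lem:rho}
Fix a regular splitting, and let the outer variables range over $0<|x_\rho|\le X_\rho$. If $l=2$, omit the terms in which $A$ is a square. Then $\sum\varrho(q)\ll\prod X_\rho$. With all terms included, the bound holds with an extra factor $(X_wX_v)^\varepsilon$, where an absent variable contributes $1$.
\end{lemma}

\begin{proof}
For $D$ a power of $2$, put
\[
b_D=\sum_{D\le d<2D}\frac{\chi(d)}d\ll1,\qquad \mathscr{L}=1+\sum_D|b_D| .
\]
The function $1*\chi$ is nonnegative, and $\sum_{k\le x}(1*\chi)(k)\ll x\mathscr{L}$. Split off from $w$ and $v$ the parts composed of $2$ and of the primes with $p^2\mid a$. For the remaining parts $w',v'$, Lemma~\ref{lem:local}(b) gives $\varrho(w'v'^2)\le(1*\chi)(w')(1*\chi)(v')$. By Lemma~\ref{lem:local}(a), and since $v$ is absent when $l=1$, we obtain
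\[
\sum_{w,v}\varrho(wv^2)\ll X_wX_v\,\mathscr{L}^2\,\Gamma(a),\qquad
\Gamma(a)=\prod_{\substack{p^j\|a\\ j\ge2}}C(j+1)p^{j/2-1}.
\]
The proportion of outer vectors with $b\mid a$ is at most $\tau(b)/b$. Hence the mean of $\Gamma(a)^{3/2}$ is bounded by the sum of $\Gamma(b)^{3/2}\tau(b)/b$ over powerful $b$, which converges. The last assertion follows on using $1*\chi\le\tau$ in place of $\mathscr{L}$.

By H\"older's inequality, it remains to bound the mean of $\mathscr{L}^6$ for $l=2$. By Minkowski's inequality and $b_D\ll1$, it is enough to show that $|b_D|^2$ has mean $O(D^{-1/3})$. Write $A=\pm x_1x_2$ with $X_1\le X_2$, and put $N=X_1X_2$.

If $D>N^{2/3}$, the P\'olya--Vinogradov inequality gives $|b_D|^2\ll N^{1+\varepsilon}D^{-2}$, because $A$ is not a square. If $D\le N^{1/4}$, we include the squares by positivity, expand $|b_D|^2$ as a sum over $d,d'$, and sum over $x_2$. There are $O(D^{1+\varepsilon})$ pairs for which $dd'$ is a square, and P\'olya--Vinogradov applies to the others. The mean is therefore $O(D^\varepsilon(D^{-1}+D/X_2))$. In the remaining range we argue in the same way, summing over $A$ as a single variable of multiplicity $O(N^\varepsilon)$. This gives $O(N^\varepsilon(D^{-1}+D/N))$. Each of the three bounds is $O(D^{-1/3})$ in its range.
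\end{proof}

\section{Upper bounds}

\begin{lemma}\label{lem:oneside}
Fix a regular splitting and numbers $0<\theta_\rho\le1$. The number of nonexceptional solutions in $\bP$ with $\gcd(y_1,y_2)=1$ and $\frac12\theta_\rho P_\rho<|x_\rho|\le\theta_\rho P_\rho$ for all outer $\rho$ is
\[
\ll(\V+Y)\prod_{\rho\text{ outer}}\theta_\rho^{1/3}.
\]
With the exceptional solutions included, this holds with an extra factor $M^\varepsilon$.
\end{lemma}

\begin{proof}
Put $\Theta=\prod\theta_\rho$ and fix the outer variables. The vector $\yy$ is primitive in one of $\varrho(q)$ lattices of determinant $|q|$. It lies in the region $|y_i|\le P_{y_i}$, $|F(\yy)|\le|q|P_t$.

Let $l=2$. If $F$ is definite, the region lies in an ellipse of area $O(|q|P_t|A|^{-1/2})$. If $F$ is indefinite, it is a product of two real linear forms of size $O(M^{1/2})$. The region is then covered by $O(\log(2/\Theta))$ symmetric parallelograms of area $O(|q|P_t|A|^{-1/2})$. In both cases $P_t|A|^{-1/2}\ll\kappa\Theta^{-1/2}$.

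If $l=1$, the region is convex. Its area divided by $|q|$ is
\[
\ll\kappa\min(\theta_{u_1}^{-2},\theta_{u_2}^{-2},\theta_w^{-1})\le\kappa\Theta^{-1/2}.
\]
By \eqref{prim}, there are always $O(\varrho(q)(1+\kappa)\Theta^{-2/3})$ vectors $\yy$. Lemma~\ref{lem:rho} completes the proof.
\end{proof}

In cases \eqref{E1} and \eqref{E4}, let $g_0$ denote the greatest common divisor of the three squared variables. In the other cases put $g_0=1$.

\begin{prop}\label{prop:upper}
Every box contains $O(\V/g_0)$ nonexceptional solutions with a given value of $g_0$. It contains $O(\V M^\varepsilon)$ solutions altogether.
\end{prop}

\begin{proof}
Dividing the squared variables by $g_0$ leads to a box of volume $\V/g_0$, so we may assume $g_0=1$. In a regular splitting, $g=\gcd(y_1,y_2)$ is then coprime to $v$, and hence $g^l\mid wt$. Divide $\yy$ by $g$ and $wt$ by $g^l$. The result is a solution in one of at most $\tau(g^2)$ boxes of volume $\V/g^2$. It is exceptional only if the original solution is.

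We do this in turn for each of the at most three pairs $\yy$ that occur in regular splittings. Afterwards all these pairs are coprime. In the resulting box $\bP'$ we choose a splitting with $\kappa\ge1$ by Lemma~\ref{lem:kappa}. Summing Lemma~\ref{lem:oneside} over dyadic $\theta_\rho$ gives $O(\V(\bP'))$ nonexceptional solutions, and $O(\V(\bP')M^\varepsilon)$ solutions in all. As $\sum\tau(g^2)g^{-2}$ converges, both claims follow.
\end{proof}

\begin{lemma}\label{lem:cusp}
Fix a regular splitting with $\kappa\ge1$ and an outer variable $x_\rho$. The number of nonexceptional solutions in $\bP$ with bounded $g_0$ and $|x_\rho|\le\theta P_\rho$ is $o(\V)$ as $\theta\to0$, uniformly in $\bP$.
\end{lemma}

\begin{proof}
Divide by $g_0$ and then by $g=\gcd(y_1,y_2)$ as above. By Proposition~\ref{prop:upper}, the solutions with $g>g_1$ contribute $O(\V g_1^{-1/2})$. By Lemma~\ref{lem:oneside}, the others contribute $O_{g_1}(\theta^{1/3}\V)$. Let $\theta\to0$ and then $g_1\to\infty$.
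\end{proof}

\section{The asymptotic formula in a box}

For $\xi\in\Hom(\Pic X,\R)$ we define a box by $P_\rho=e^{\langle D_\rho,\xi\rangle}$, so that $\V=e^{\langle-K_X,\xi\rangle}$. In case \eqref{E4}, its sides are $S$ for all $s_i$ and $U$ for all $u_i$, say. The regular splittings then have $\kappa=1$, and the splitting with $l=1$ has $\kappa=S^2/U^2$. To cover the range $U>S$ we add the \emph{conic splitting}, in which $s_1,s_2,s_3$ are outer and $u_1,u_2,u_3$ are inner. It has $Y=S^3$ and $\kappa=\V/Y=U/S$.

Fix a local condition $\Omega$ and a continuous function $W$ of compact support on $\T(\R)$. Put
\[
N(\xi)=\sum_{\substack{\xx\in\Omega\\ \xx\text{ nonexceptional}}}W\Big(\frac{x_1}{P_1},\dots,\frac{x_n}{P_n}\Big),\qquad
\mathfrak{S}=\prod_p\lambda_p(\Omega_p).
\]
Lemma~\ref{lem:param}(d) and Proposition~\ref{prop:upper} show that
\begin{equation}\label{Nupper}
N(\xi)\ll\V\quad\text{for all }\xi .
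\end{equation}

\begin{prop}\label{prop:asymp}
Fix $\delta>0$. Suppose that $B^\delta\le P_\rho\le B^{1/\delta}$ for all $\rho$, and that some splitting has $\kappa\ge B^\delta$. Then, uniformly as $B\to\infty$,
\[
N(\xi)=\Big(\mathfrak{S}\int W\dd\lambda_\infty+o(1)\Big)\V .
\]
\end{prop}

The proof occupies the rest of this section. We fix the splitting and a number $\eta>0$ that is small in terms of $\delta$. The constants $C$ do not depend on $\eta$.

By Lemma~\ref{lem:cusp}, we may assume that $|x_\rho|\asymp P_\rho$ for all outer variables. In case \eqref{E4} we use here that every variable is outer in some regular splitting, and that these have $\kappa=1$. Let $\oo$ be the vector of outer variables, and let $\langle\oo\rangle$ be the absolute value of their product. Put
\[
e=e(\oo)=\prod_{\substack{p^\nu\|\langle\oo\rangle\\ p\mid m\text{ or }\nu\ge2}}p^\nu,\qquad
\gamma(\oo)=\prod_{\substack{p^\nu\|\langle\oo\rangle\\ \nu\ge1}}p^{2(\nu-1)/3}.
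\]
We call $\oo$ \emph{good} if $e\le B^\eta$, and \emph{bad} otherwise. For good $\oo$, no product of two distinct outer variables is a square up to sign.

The proportion of $\oo$ with $b\mid\langle\oo\rangle$ is $O(\tau(b)^n/b)$. Hence Rankin's trick gives
\begin{equation}\label{rankin}
\sum_{\oo\text{ bad}}\gamma(\oo)\ll YB^{-\eta/10}.
\end{equation}

\subsection{Local densities}

Let $\Omega_p(\oo)$ be the fibre of $\Omega_p$ over $\oo$, and let $g_p(\oo)$ be its Leray measure with respect to the inner variables. Then
\begin{equation}\label{fubini}
\int g_p(\oo)\dd\oo=\lambda_p(\Omega_p).
\end{equation}
For a splitting \eqref{split} we regard $\Omega_p(\oo)$ as a set of vectors $\yy\in\Z_p^2$, so that $g_p(\oo)=|q|_p^{-1}\vol\Omega_p(\oo)$. We put $g(\oo)=\prod_pg_p(\oo)$.

\begin{lemma}\label{lem:gp}
Let $p^\nu\,\|\,\langle\oo\rangle$.
\begin{itemize}
\item[(a)] The value $g_p(\oo)$ depends only on $\oo$ modulo $p^{C(\nu+1)}$. It is $O(1)$ for $\nu=0$, and $O((\nu+1)p^{2(\nu-1)/3})$ for $\nu\ge1$.
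\item[(b)] If $p\nmid m$ and $\nu=0$, then $g_p(\oo)=c_p\in\{1,1-p^{-2}\}$, independently of $\oo$.
\item[(c)] If $p\nmid m$, $\nu=1$ and $p\mid x_\rho$, then
\[
g_p(\oo)=\alpha_\rho(p)+\beta_\rho(p)\Big(\frac{A_\rho}p\Big)
\]
with $\alpha_\rho(p)=1+O(1/p)$ and $\beta_\rho(p)\ll1$ independent of $\oo$. For a splitting \eqref{split}, we have $\beta_\rho=0$ if $l=1$ or if $x_\rho$ occurs in $F$, and $A_\rho=A$ otherwise. For the conic splitting, we have $A_{s_i}=-s_js_k$ with $\{i,j,k\}=\{1,2,3\}$, and $\alpha_\rho(p)=\beta_\rho(p)=1-1/p$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider first a splitting \eqref{split}. The set $\Omega_p$ is cut out of the hypersurface by congruences modulo a fixed power of $p$, which is $p$ itself if $p\nmid m$. This gives the first claim in (a).

If $p\nmid q$, then $g_p\le1$. Let $p\mid q$ and $p^j\,\|\,a$, so that $j\le\nu-1$. For $l=2$ the bound follows from Lemma~\ref{lem:local}(c). For $l=1$, the density $g_p$ is at most the $p$-part of $\gcd(u_1^2,u_2^2,q)$. In case \eqref{E4} this is bounded whenever $\Omega_p(\oo)\ne\emptyset$. In case \eqref{E3} its exponent is at most $\min(j,\nu-j)$ and vanishes unless $j\ge2$, so it is at most $2(\nu-1)/3$.

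Now let $p\nmid m$. If $\nu=0$, two of $y_1,y_2,t$ vanish modulo $p$ only if all three do. So $\Omega_p(\oo)$ is $\Z_p^2$ or $\Z_p^2\setminus p\Z_p^2$, which gives (b).

Let $\nu=1$. Each removed subspace that is relevant involves an inner variable. If $p\nmid q$, we therefore exclude a set of measure $O(1/p)$. If $p\mid q$, the primitive $\yy$ with $q\mid F(\yy)$ have measure $(1+\chi(p))(1-1/p)|q|_p$, and we exclude a proportion $O(1/p)$ of them. The imprimitive $\yy$ have measure $O(|q|_p/p)$, except when $l=2$ and $p\mid v$, where they do not occur in $\Omega_p(\oo)$. Scaling $y_1$, $y_2$ and $F$ by units shows that the exact value depends only on $p$, $\rho$ and $\chi(p)$. This proves (c).

For the conic splitting, a sufficiently small $p$-adic change of the $s_i$ is absorbed by scaling the $u_i$ by units close to $1$. For the bound in (a) we may assume that $\uu$ is primitive. The part of the cone on which $u_i$ is a unit has Leray measure
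\[
\ll|s_i|_p^{-1}\vol\{(u_j,u_k)\in\Z_p^2:s_i\mid s_ju_j^2+s_ku_k^2\},
\]
and Lemma~\ref{lem:local}(c) applies as before. Parts (b) and (c) follow by counting the nonsingular zeros modulo $p$.
\end{proof}

\begin{lemma}\label{lem:bad}
The solutions with bad $\oo$ contribute $o(\V)$ to $N(\xi)$.
\end{lemma}

\begin{proof}
Consider a splitting \eqref{split}. By Proposition~\ref{prop:upper}, there are $O(\V B^{\varepsilon-\delta/2})$ solutions such that $d\mid\yy$ and $d^l\mid t$ for some $d>B^{\delta/2}$. We discard them.

By Lemma~\ref{lem:local}(c) and the proof of Lemma~\ref{lem:gp}(a), the vectors $\yy$ above a given $\oo$ lie on $O(B^\varepsilon)$ lattices on which $q\mid F$, each of determinant $\gg|q|B^{-\varepsilon}/\gamma(\oo)$. Every remaining $\yy$ is a primitive vector of its lattice multiplied by an integer $d\le B^{\delta/2}$. By \eqref{prim}, there are $O(B^\varepsilon\kappa\gamma(\oo))$ of them.

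For the conic splitting we use \cite[Theorem 6]{BHB1}. It states that a nonsingular integral ternary quadratic form has
\[
\ll\tau(\Delta)\big(1+U\Delta_0^{1/2}\Delta^{-1/3}\big)
\]
primitive zeros of size $O(U)$, where $\Delta$ is the absolute value of its determinant and $\Delta_0$ is the greatest common divisor of its $2\times2$ minors. Here $\Delta=\langle\oo\rangle$ and $\Delta_0^3\mid\Delta^2$, so $\Delta_0^{1/2}\le\gamma(\oo)$. We again get $O(B^\varepsilon\kappa\gamma(\oo))$ solutions. In both cases \eqref{rankin} completes the proof.
\end{proof}

\subsection{The inner sum}

Fix bounded intervals $I_\rho$ for the inner variables. Let $N(\oo)$ be the number of $\xx\in\Omega$ above $\oo$ with $x_\rho/P_\rho\in I_\rho$ for all inner $\rho$, exceptional or not. Let $\sigma(\oo)$ be the real Leray measure of the corresponding part of the fibre. Put $\iota=2$ for the conic splitting and $\iota=1$ otherwise.

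\begin{lemma}\label{lem:inner}
We have $\sum_{\oo\text{ good}}|N(\oo)-\iota^{-1}\sigma(\oo)g(\oo)|\ll\V B^{C\eta-\delta/2}$.
\end{lemma}

\begin{proof}
We attach to each good $\oo$ a number $\ell(\oo)\gg1/\max P_\rho^2$ such that
\begin{equation}\label{innererr}
N(\oo)=\iota^{-1}\sigma(\oo)g(\oo)+O\big(B^{C\eta}(1+\ell(\oo)^{-1})\big).
\end{equation}
We also show that, apart from some $\oo$ with $\ell(\oo)^{-1}\ll\kappa B^{C\eta-\delta}$,
\begin{equation}\label{short}
\#\{\oo:\ell(\oo)\le\ell\}\ll B^{C\eta}\ell^2\V\qquad(0<\ell\le1).
\end{equation}
Summing over dyadic $\ell\le\kappa^{-1/2}$ then gives $\sum\ell(\oo)^{-1}\ll B^{C\eta}Y(\kappa^{1/2}+\kappa B^{-\delta})$, which proves the lemma.

\medskip
\emph{Splittings of the form \eqref{split}.} We use the norm $\|\yy\|^2=\sum(y_i/P_{y_i})^2$. At the primes dividing $me$, the conditions $\yy\in\Omega_p(\oo)$ are congruences modulo $(me)^C$. At the primes $p\nmid m\langle\oo\rangle$, they are void or say that $p\nmid\yy$.

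At each remaining prime, the set $\Omega_p(\oo)$ is defined by $q\mid F(\yy)$ and a Boolean combination of the conditions $p\mid y_1$, $p\mid y_2$, $pq\mid F(\yy)$. By Lemma~\ref{lem:local}(c), its characteristic function is a signed sum of $O(1)$ characteristic functions of lattices in $\Z_p^2$ on which $q\mid F$. We may assume that all vectors of these lattices on the coordinate axes are divisible by $q$ in $\Z_p^2$. This is automatic unless $l=2$ and $p\mid v$. In that case $\yy$ is primitive, so we may intersect with the lattices $y_1\equiv\zeta y_2\pmod{p^2}$, where $F(\zeta,1)\equiv0\pmod{p^2}$.

We obtain $O(B^\varepsilon)$ lattices in $\Z^2$. Let $\ell(\oo)$ be the least of their first minima. Then Lemma~\ref{lem:lattice} gives \eqref{innererr}.

Let $\yy$ be a vector of length $\ell(\oo)$ in one of the lattices, and let $q_1\ge|q|/e^2$ be the largest divisor of $q$ coprime to $me$. Recall that $|q|\asymp M/P_t$. If $y_2=0$, then $q_1\mid y_1$, so $\ell(\oo)^{-1}\ll e^2\kappa/P_{y_2}$. The case $y_1=0$ is symmetric. If $F(\yy)=0$, then $l=1$, because $\oo$ is good. Hence $|y_1|\ge a_2/e^2$, and $\ell(\oo)^{-1}\ll e^2\kappa/P_t$. These are the cases excluded before \eqref{short}.

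In all other cases $(\oo,e^2\yy,F(e^2\yy)/q)$ is an integral solution with nonzero coordinates. If $\ell(\oo)\le\ell$, it lies in a box of volume $O(B^{4\eta}\ell^2\V)$ that does not depend on $\oo$. So \eqref{short} follows from Proposition~\ref{prop:upper}.

\medskip
\emph{The conic splitting.} Let $Q(\uu)=\sum s_iu_i^2$. We may assume that $Q$ is isotropic over $\Q$, since otherwise $N(\oo)$ and $\sigma(\oo)g(\oo)$ vanish by the Hasse principle. Put $q_0=\langle\oo\rangle/e$. Modulo each $p\mid q_0$, the form $Q$ is a product of two independent linear forms, and exactly one of them vanishes at a given primitive $p$-adic zero. So the zeros to be counted are distributed over $\tau(q_0)$ lattices $\mathscr{M}$ of index $q_0$. On each of these, $Q/q_0$ has an integral Gram matrix of determinant $\pm e$.

Choose a basis of $\mathscr{M}$ whose first vector is isotropic and orthogonal to the second. In the corresponding coordinates $k_1,k_2,k_3$ we have
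\[
Q/q_0=bk_2^2+k_3(2b_1k_1+2b_2k_2+b_3k_3),\qquad |b|b_1^2=e .
\]
Put $w_1=k_3$, $w_2=bk_2$ and $w_3=-b(2b_1k_1+2b_2k_2+b_3k_3)$. This embeds $\mathscr{M}$ in $\Z^3$ with index dividing $2e^2$, and the equation becomes $w_2^2=w_1w_3$. Thus $\mathbf{w}=c(y_1^2,y_1y_2,y_2^2)$ with $c\in\Z$ and a primitive $\yy\in\Z^2$ that is unique up to sign.

The local conditions force $c\mid(me)^C$. For each $c$, they amount to the primitivity of $\yy$, a congruence condition modulo $(me)^C$, and the exclusion of one sublattice of index $p$ for each $p\mid q_0$. The last condition expresses $p\nmid\uu$, as $p\Z_p^3/p\mathscr{M}_p$ is a line in $\mathscr{M}/p\mathscr{M}$.

Let $s_i$ be the coefficient whose sign differs from the other two. On the real cone we have $|u_i|\asymp\max_j|u_j|$, so $|u_i|/U$ is a positive definite quadratic form in $\yy$. We apply Lemma~\ref{lem:lattice} with the associated norm. Let $\ell(\oo)$ be the least first minimum of $\Z^2$ over all $\mathscr{M}$ and $c$. We obtain a main term together with the error term in \eqref{innererr}.

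To identify the main term, keep $\oo$ fixed and dilate the region for $\uu$ by a factor $R\to\infty$. The main term is multiplied by $R$, while the error is $o(R)$. It is therefore the leading coefficient of the counting function of a fixed conic. The sets $\Omega_p(\oo)$ are stable under $\Z_p^\times$, so Peyre's equidistribution theorem for $\PP^1$ \cite[\S 6]{Pe1} evaluates this coefficient as $\frac12\sigma(\oo)g(\oo)$. The normalization can be checked on $w_2^2=w_1w_3$. This form has about $4R/\zeta(2)$ primitive zeros with $|w_i|\le R$, and its Leray measures are $8R$ and $1-p^{-2}$.

Finally, a shortest vector $\yy$ yields a nonzero integral zero of $Q$ of size $O(e^2\ell(\oo)^2U)$. Its coordinates are nonzero, because no $-s_js_k$ is a square. If $\ell(\oo)\le\ell$, we get a solution in a box of volume $O(B^{2\eta}\ell^2\V)$. So \eqref{short} follows from Proposition~\ref{prop:upper} again.
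\end{proof}

\subsection{The outer sum}

Fix compact intervals $I_\rho\not\ni0$ for the outer variables, and let $\B=\prod P_\rho I_\rho$. For the conic splitting we assume that the $s_i$ do not all have the same sign on $\B$, as otherwise $\sigma(\oo)=0$.

\begin{lemma}\label{lem:outer}
We have $\sum_{\oo\in\B\text{ good}}g(\oo)=\iota\,\mathfrak{S}\vol\B+o(Y)$.
\end{lemma}

\begin{proof}
Write $x_\rho=e_\rho n_\rho$, where $n_\rho>0$ is the part of $x_\rho$ coprime to $me$. The product of the $n_\rho$ is odd and squarefree. Extend $\alpha_\rho(p)/c_p$ and $\beta_\rho(p)/c_p$ to multiplicative functions $\tilde\alpha_\rho$ and $\tilde\beta_\rho$ on squarefree integers. Lemma~\ref{lem:gp} gives
\begin{equation}\label{expand}
g(\oo)=\prod_{p\mid me}g_p(\oo)\prod_{p\nmid me}c_p\ \prod_\rho\sum_{d_\rho d'_\rho=n_\rho}\tilde\alpha_\rho(d'_\rho)\tilde\beta_\rho(d_\rho)\Big(\frac{A_\rho}{d_\rho}\Big).
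\end{equation}
Put $d=\prod d_\rho$, $d'=\prod d'_\rho$ and $D=B^{\sqrt\eta}$. Let $g^\flat(\oo)$ be the part of \eqref{expand} with $d\le D$.

\medskip
\emph{The oscillating terms.} Call $(d_\rho,d'_{\rho'})$ a \emph{linked pair} if $x_{\rho'}$ is a factor of $A_\rho$ and both numbers exceed $D^{1/n}$. For a splitting \eqref{split} and good $\oo$, every nonzero term with $d>D$ has a linked pair. Indeed, $d'_{\rho'}=n_{\rho'}\gg B^{\delta-\eta}$ for the factors $x_{\rho'}$ of $A$.

For the conic splitting, every term with $d>D$ and $d'>D$ has a linked pair. Indeed, some $d_i$ and some $d'_j$ exceed $D^{1/n}$. If $i=j$, we take $k\ne i$ and note that $d_k$ or $d'_k$ exceeds $D^{1/n}$.

Sort these terms according to which variables exceed $D^{1/n}$, and choose a linked pair in each class. Fix the $e_\rho$, all other variables, and the residues of the pair modulo $(me)^C$. The first product in \eqref{expand} is then fixed. The two variables of the pair interact only through the symbol $(d'_{\rho'}/d_\rho)$, which also detects their coprimality. All other weights and summation conditions involve only one of them. Hence \eqref{HB} bounds the total by $O(YB^{C\eta}D^{-1/(2n)})$, which is $o(Y)$ for small $\eta$.

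\medskip
\emph{The second main term.} For the conic splitting, the terms with $d'\le D$ remain. For good $\oo$ they are distinct from those with $d\le D$. If $\prod_{p\mid me}g_p(\oo)\ne0$, the conic is soluble over $\Q_p$ for all $p\mid me$, including $p=2$. It is also soluble over $\R$. Hilbert reciprocity therefore gives $\prod_\rho(A_\rho/n_\rho)=1$. Since $\alpha_\rho=\beta_\rho$, exchanging all $d_\rho$ with the $d'_\rho$ preserves each term. So these terms contribute $g^\flat(\oo)$ once more.

In view of \eqref{rankin} and $g^\flat(\oo)\ll B^\varepsilon\gamma(\oo)$, we have shown in all cases that
\[
\sum_{\oo\in\B\text{ good}}g(\oo)=\iota\sum_{\oo\in\B}g^\flat(\oo)+o(Y).
\]

\medskip
\emph{The mean of $g^\flat$.} Fix the $d_\rho$, with $d\le D$ squarefree and coprime to $m$. The corresponding part of $g^\flat(\oo)$ is a product $\prod_p\phi_p(\oo)$ of functions of $p$-adic variables. For $p\mid d_\rho$, the function $\phi_p$ is the term $\beta_\rho(p)(A_\rho/p)$ of Lemma~\ref{lem:gp}(c), supported where $\nu=1$ and $p\mid x_\rho$. For $p\nmid d$, it is $g_p$ with all such terms omitted.

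Each of these terms has integral zero, because a factor of $A_\rho$ runs over $\Z_p^\times$. By \eqref{fubini}, the product $\prod_p\int\phi_p$ therefore equals $\mathfrak{S}$ for $d=1$ and vanishes for $d>1$.

For $b=\prod_{p\mid b}p^{\nu_p+1}$ coprime to $d$, put $f_b(\oo)=\prod_{p\mid b}(\phi_p(\oo)-1)$ if $p^{\nu_p}\,\|\,\langle\oo\rangle$ for all $p\mid b$, and $f_b(\oo)=0$ otherwise. Then $\prod_{p\nmid d}\phi_p=\sum_bf_b$. By Lemma~\ref{lem:gp}, the mean of $|f_b|$, both over $\B$ and $p$-adically, is
\[
\ll b^\varepsilon\prod_{\substack{p\mid b\\ \nu_p\le1}}p^{-2}\prod_{\substack{p\mid b\\ \nu_p\ge2}}p^{-(\nu_p+2)/3}.
\]
This remains summable after multiplication by $b^{1/20}$. In particular, $\mathfrak{S}$ converges absolutely, and the terms with $b>B^\theta$ contribute $O(B^{\varepsilon-\theta/20})$ to either mean.

For $b\le B^\theta$, the function $f_b\prod_{p\mid d}\phi_p$ has period and size at most $O((bd)^C)$. Its two means thus differ by $O((bd)^CB^{-\delta})$. We choose $\theta$ small in terms of $\delta$, and require $\sqrt\eta<\theta/40$. Summing over the $O(D^{1+\varepsilon})$ choices of the $d_\rho$ then gives $\sum_{\oo\in\B}g^\flat(\oo)=\mathfrak{S}\vol\B+o(Y)$.
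\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:asymp}]
The quotient $\sigma(\oo)/\kappa$ is a fixed continuous function of the scaled outer variables $x_\rho/P_\rho$. Its integral over the outer intervals is the measure $\lambda_\infty(I)$ of the part of the hypersurface in $I=\prod_{\rho=1}^nI_\rho$. We subdivide $\B$ and apply Lemmas~\ref{lem:inner} and~\ref{lem:outer}. This shows that the number of $\xx\in\Omega$ with good $\oo$ and $(x_\rho/P_\rho)\in I$ is $(\mathfrak{S}\lambda_\infty(I)+o(1))\V$.

Taking short inner intervals around $0$, we see that the solutions with a vanishing inner coordinate contribute $o(\V)$. So do the other exceptional solutions, by Lemma~\ref{lem:squares}. Lemma~\ref{lem:bad} allows us to restore the bad $\oo$. It remains to approximate $W$ by step functions.
\end{proof}

\part{Proofs of the theorems}

\section{Summation over the heights}

We prove Theorem~\ref{thm2}. Extend $-K_X$ to a basis of $\Pic X\otimes\Q$, and choose real metrics on the other basis elements. This gives a continuous proper map $L\colon\T(\R)\to\Hom(\Pic X,\R)$ with
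\[
L(g\xx)=L(\xx)+\log|g|,\qquad\langle-K_X,L(\xx)\rangle=\log h_\infty(\xx).
\]
Let $\psi\ge0$ be continuous with integral $1$ and with compact support in $|\langle K_X,\xi\rangle|\le\varepsilon$. Put $W=\psi\circ L$. By the description of $\mu_\infty$ in Section~\ref{sec:param},
\[
\int W\dd\lambda_\infty=2^r\mu_\infty(X(\R))\int\psi(\xi)e^{\langle-K_X,\xi\rangle}\dd\xi ,
\]
and the last integral lies between $e^{-\varepsilon}$ and $e^\varepsilon$.

Let $N_\Omega(B)$ be the number of nonexceptional $\xx\in\Omega$ with $h_\infty(\xx)\le B$. Since $N(\xi)=\sum_\xx\psi(L(\xx)-\xi)$, we have
\begin{equation}\label{sandwich}
\int_{\langle-K_X,\xi\rangle\le\log B-\varepsilon}N(\xi)\dd\xi\le N_\Omega(B)\le\int_{\langle-K_X,\xi\rangle\le\log B+\varepsilon}N(\xi)\dd\xi .
\end{equation}
The integrand vanishes unless all $P_\rho\gg1$, that is, unless $\xi$ is at bounded distance from $\mathscr{C}$. As $-K_X$ is big, only $|\xi|\ll\log B$ contribute.

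For small $\delta$, the hypotheses of Proposition~\ref{prop:asymp} fail only within distance $O(\delta\log B)$ of finitely many hyperplanes through the origin. In cases \eqref{E2} and \eqref{E3}, these are the hyperplanes $\langle D_\rho,\xi\rangle=0$, by Lemma~\ref{lem:kappa}. In case \eqref{E1}, the values of $\kappa$ are $(P_{t_1}/P_{s_1})^{\pm1}$, and we add the hyperplane $P_{s_1}=P_{t_1}$. In case \eqref{E4}, we add the hyperplane $S=U$.

By \eqref{Nupper}, these neighbourhoods contribute $O(\delta B(\log B)^{r-1})$ to \eqref{sandwich}, with a constant independent of $\delta$. Elsewhere we apply Proposition~\ref{prop:asymp}, together with
\[
\int_{\xi\in\mathscr{C},\ \langle-K_X,\xi\rangle\le\log B}e^{\langle-K_X,\xi\rangle}\dd\xi=(1+o(1))\,\alpha(X)B(\log B)^{r-1}.
\]
We let $B\to\infty$, then $\delta\to0$, and then $\varepsilon\to0$. This yields
\begin{equation}\label{NOmega}
N_\Omega(B)=\Big(2^r\alpha(X)\mu_\infty(X(\R))\prod_p\lambda_p(\Omega_p)+o(1)\Big)B(\log B)^{r-1}.
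\end{equation}

Finally, partition $(\Omega_p^0)$ into finitely many local conditions on which all $h_p$ are constant. Apply \eqref{NOmega} to each of them, with $B/\prod_{p\mid m}h_p$ in place of $B$. By Lemma~\ref{lem:param}(b), the sum of the left-hand sides is $2^r$ times the counting function in \eqref{manin}. By Lemma~\ref{lem:param}(c) and \eqref{peyre}, the sum of the leading constants is $2^rc_{X,H}$. This proves Theorem~\ref{thm2}. \qed

\section{Geometry}\label{sec:geom}

To prove Theorem~\ref{thm1}, we show that the six threefolds are admissible. Over $\overline{\Q}$, each family in Table~\ref{tab} has exactly one member with an action of $\Gm^2$ \cite{CPS}. The models below carry the action of the two-dimensional quotient by $G$ of the diagonal torus that preserves the equation.

We use the following description of a blow-up. Suppose that the preimage in $\T$ of a smooth centre of codimension two has its ideal generated by homogeneous functions $\varphi_1,\varphi_2$. Then the blow-up is the quotient by $G\times\Gm$ of
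\[
\{(\xx,e,\varphi'_1,\varphi'_2):\xx\in\T,\ \varphi_i(\xx)=e\varphi'_i,\ (\varphi'_1,\varphi'_2)\ne(0,0)\}.
\]
If $\varphi_i$ is a variable, it can be eliminated. We denote each removed subspace by the variables that vanish on it.

\subsection{Type II.24}
This is the hypersurface \eqref{E4} in $\PP^2\times\PP^2$. The removed subspaces are $(s_1,s_2,s_3)$ and $(u_1,u_2,u_3)$.

\subsection{Type III.10}
Blow up the quadric $z^2=w_1w_2+w_3w_4$ in $\PP^4$ in the disjoint conics $w_1=w_2=0$ and $w_3=w_4=0$. The substitution $(w_1,w_2,w_3,w_4)=(us_1,us_2,vt_1,vt_2)$ gives \eqref{E1}, with
\[
(s_1,s_2),\quad(t_1,t_2),\quad(z,u,v)
\]
removed. If $h$ is the hyperplane class and $E_1,E_2$ are the exceptional divisors, then $\deg s_i=h-E_1$ and $\deg t_i=h-E_2$. These classes are different.

\subsection{Type III.18}
In $\PP^3$ with coordinates $(z:w_1:w_2:y)$, blow up the line $w_1=w_2=0$ and the disjoint conic $y=z^2-w_1w_2=0$. We put $w_i=us_i$, $y=t_1f$ and $z^2-w_1w_2=t_1t_2$. This gives \eqref{E2}, with the further variable $f$ and with
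\[
(s_1,s_2),\quad(f,t_2),\quad(z,u,t_1),\quad(z,u,f)
\]
removed.

\subsection{Type III.21}
In $\PP^1\times\PP^2$ with coordinates $(s_1:s_2)$ and $(u_1:u_2:y)$, blow up the curve $y=s_1u_1^2+s_2u_2^2=0$. We put $y=t_1f$ and $s_1u_1^2+s_2u_2^2=t_1t_2$. This gives \eqref{E3}, with the further variable $f$ and with
\[
(s_1,s_2),\quad(f,t_2),\quad(u_1,u_2,t_1),\quad(u_1,u_2,f)
\]
removed.

\subsection{Type IV.4}
The threefold III.19 is the blow-up of the quadric $z^2-w_1w_2=t_1t_2$ in the two points with $z=w_1=w_2=0$. By \cite[\S 10.3]{BBDG2}, its universal torsor has the same equation and two further variables $f,f'$, with $(z,w_1,w_2)$, $(f,f')$, $(f,t_2)$ and $(f',t_1)$ removed. The strict transform of the conic $w_1=w_2=0$ through the two points is again defined by $w_1=w_2=0$. Blowing it up means putting $w_i=us_i$. This gives \eqref{E2}, with
\[
(s_1,s_2),\quad(z,u),\quad(f,f'),\quad(f,t_2),\quad(f',t_1)
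\]
removed.

\subsection{Type IV.5}
Blow up III.21 in the curve $u_1=u_2=0$, replacing $u_i$ by $f'u_i$. The equation becomes $f'^2(s_1u_1^2+s_2u_2^2)=t_1t_2$. Since $t_1$ does not vanish where $f'=0$, the function $t_2/f'^2$ is regular, and we use it in place of $t_2$. This gives \eqref{E3}, with
\[
(s_1,s_2),\quad(u_1,u_2),\quad(f,f'),\quad(f,t_2),\quad(f',t_1)
\]
removed.

\medskip
In each case $\deg s_1=\deg s_2$, and $-K_X$ is ample. Hence all six threefolds are admissible, and Theorem~\ref{thm2} gives the first assertion of Theorem~\ref{thm1}. The second follows from the classification and the results quoted in the introduction. \qed

\begin{thebibliography}{BBDG2}

\bibitem[BT]{BT} V.~V. Batyrev and Yu. Tschinkel, \emph{Manin's conjecture for toric varieties}, J. Algebraic Geom. \textbf{7} (1998), 15--53.

\bibitem[BBDG1]{BBDG1} V. Blomer, J. Br\"udern, U. Derenthal and G. Gagliardi, \emph{The Manin--Peyre conjecture for smooth spherical Fano varieties of semisimple rank one}, Forum Math. Sigma \textbf{12} (2024).

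\bibitem[BBDG2]{BBDG2} V. Blomer, J. Br\"udern, U. Derenthal and G. Gagliardi, \emph{The Manin--Peyre conjecture for smooth spherical Fano threefolds}, Selecta Math. (N.S.) \textbf{30} (2024).

\bibitem[BBH]{BBH} D. Bonolis, T.~D. Browning and Z. Huang, \emph{Density of rational points on some quadric bundle threefolds}, Math. Ann. \textbf{390} (2024).

\bibitem[BHB1]{BHB1} T.~D. Browning and D.~R. Heath-Brown, \emph{Counting rational points on hypersurfaces}, J. reine angew. Math. \textbf{584} (2005), 83--115.

\bibitem[BHB2]{BHB2} T.~D. Browning and D.~R. Heath-Brown, \emph{Density of rational points on a quadric bundle in $\PP^3\times\PP^3$}, Duke Math. J. \textbf{169} (2020), 3099--3165.

\bibitem[CLT]{CLT} A. Chambert-Loir and Yu. Tschinkel, \emph{On the distribution of points of bounded height on equivariant compactifications of vector groups}, Invent. Math. \textbf{148} (2002), 421--452.

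\bibitem[CPS]{CPS} I. Cheltsov, V. Przyjalkowski and C. Shramov, \emph{Fano threefolds with infinite automorphism groups}, Izv. Math. \textbf{83} (2019), 860--907.

\bibitem[Da]{Da} S. Daniel, \emph{On the divisor-sum problem for binary forms}, J. reine angew. Math. \textbf{507} (1999), 107--129.

\bibitem[Dav]{Dav} H. Davenport, \emph{On a principle of Lipschitz}, J. London Math. Soc. \textbf{26} (1951), 179--183; corrigendum, ibid. \textbf{39} (1964), 580.

\bibitem[FMT]{FMT} J. Franke, Yu.~I. Manin and Yu. Tschinkel, \emph{Rational points of bounded height on Fano varieties}, Invent. Math. \textbf{95} (1989), 421--435.

\bibitem[FI]{FI} J. Friedlander and H. Iwaniec, \emph{Ternary quadratic forms with rational zeros}, J. Th\'eor. Nombres Bordeaux \textbf{22} (2010), 97--113.

\bibitem[Guo]{Guo} C.~R. Guo, \emph{On solvability of ternary quadratic forms}, Proc. London Math. Soc. (3) \textbf{70} (1995), 241--263.

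\bibitem[HB1]{HB1} D.~R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. \textbf{72} (1995), 235--275.

\bibitem[HB2]{HB2} D.~R. Heath-Brown, \emph{The distribution of rational points on conics}, Acta Arith. \textbf{209} (2023).

\bibitem[HM]{HM} Z. Huang and P. Montero, \emph{Fano threefolds as equivariant compactifications of the vector group}, Michigan Math. J. \textbf{69} (2020), 341--368.

\bibitem[LB]{LB} P. Le Boudec, \emph{Density of rational points on a certain smooth bihomogeneous threefold}, Int. Math. Res. Not. IMRN (2015), 10703--10715.

\bibitem[LST]{LST} B. Lehmann, A.~K. Sengupta and S. Tanimoto, \emph{Geometric consistency of Manin's conjecture}, Compos. Math. \textbf{158} (2022), 1375--1427.

\bibitem[Pe1]{Pe1} E. Peyre, \emph{Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano}, Duke Math. J. \textbf{79} (1995), 101--218.

\bibitem[Pe2]{Pe2} E. Peyre, \emph{Terme principal de la fonction z\^eta des hauteurs et torseurs universels}, Ast\'erisque \textbf{251} (1998), 259--298.

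\bibitem[Pe3]{Pe3} E. Peyre, \emph{Beyond heights: slopes and distribution of rational points}, in: Arakelov geometry and Diophantine applications, Lecture Notes in Math. 2276, Springer, 2021.

\bibitem[Sa]{Sa} P. Salberger, \emph{Tamagawa measures on universal torsors and points of bounded height on Fano varieties}, Ast\'erisque \textbf{251} (1998), 91--258.

\bibitem[Su]{Su} H. S\"u\ss, \emph{Fano threefolds with 2-torus action: a picture book}, Doc. Math. \textbf{19} (2014), 905--940.

\end{thebibliography}

\end{document}
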